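# A Short Proof of the Galois Connection for Weighted Clones

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cohen, Cooper, Creed, Jeavons and Živný showed that a finite set of rational cost functions on a finite domain expresses exactly those functions that are improved by its weighted polymorphisms. They also proved the dual statement for finite sets of weightings. We give a short proof of both theorems directly from the definitions. Its only tool is an induction which imposes the constraints one at a time, cancelling each violation against a strict improvement. The two theorems are obtained from this induction by exchanging the roles of weightings and cost functions.

## 1 Introduction

Many discrete optimisation problems ask for the minimum of a sum of cost functions, each applied to a few variables over a finite domain. The valued constraint satisfaction problem studies such sums when the cost functions are drawn from a fixed set, called a *valued constraint language*. A basic question about a language is which further cost functions it can express.

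When each constraint merely allows or forbids tuples, the answer is given by the polymorphisms of the language [2, 5, 6]. Cohen, Cooper, Creed, Jeavons and Živný [3] extended this to rational costs by means of *weighted polymorphisms*. Their main result is a pair of theorems describing the two closure operators of the resulting Galois connection. It underlies later work on the complexity of valued constraints, such as [7].

The proof in [3] quotes a variant of Farkas' Lemma with inequalities, equations and a free constant. It sets up two linear systems and interprets their certificates of unsolvability. The second theorem also uses a reduction of arities and a separate lemma on improper superpositions. Fulla and Živný [4] gave a geometric argument for a modified connection, which has real weights and additional closure conditions, and covers infinite sets. They use the bipolar theorem, with auxiliary vectors to enforce the sign conditions on weightings. Schneider and Viola [10] treated finite-valued languages on infinite domains using an infinite-dimensional form of Farkas' Lemma.

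In this paper we prove the two theorems of [3] without quoting any result. The argument is simpler in three respects.

1. The duality theorems are replaced by one short induction (Lemma 4.1), which uses no topology or convex geometry.
2. We build weightings from the differences "operation minus projection". Their sign and sum conditions then hold automatically, so no auxiliary vectors, equations or free constant are needed. The induction yields a single inequality, from which the expressing gadget is read off.
3. For the second theorem we test against functions on the clone itself. No reduction of arities is needed, and improper superpositions are removed by one substitution.

The ingredients have earlier sources. The gadget with one variable for each element of $D^k$ goes back to [2, 5, 6], and its weighted form is that of [3]. Functions on a clone are treated as vectors in [4], and a weighting is split into a part on projections and a part on operations in [1]. The final substitution is a shorter form of the idea behind [3, Lemma 6.5]. Lemma 4.1 is itself a form of Farkas' Lemma, and its proof is the classical elimination step of Fourier and Motzkin [8, 9]. Some such step must occur in every proof, because the first theorem contains Farkas' Lemma as a special case (Remark 4.6). Our contribution is the short route from this step to the two theorems.

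The paper is organised as follows. Sections 2 and 3 define weighted relational clones and weighted clones, and state the theorems. Section 4 contains the proofs, and Section 5 concludes.

## 2 Weighted Relational Clones

Throughout, $D$ is a finite non-empty set and all arities are positive. We write $\infty$ for an undefined cost, with $\infty+\beta=\infty$ and $\alpha\infty=\infty$ for all $\alpha\ge0$, *including* $\alpha=0$. The minimum of the empty set is $\infty$.

**Definition 2.1.** *A **weighted relation** of arity $r$ is a function $\varrho:D^r\to\mathbb Q\cup\{\infty\}$. Its set of **feasible** tuples is $\mathrm{Feas}(\varrho)=\{\mathbf x\mid\varrho(\mathbf x)<\infty\}$.*

*The **weighted equality relation** is binary, with value $0$ on equal arguments and $\infty$ elsewhere. The **empty relation** is unary, with constant value $\infty$.*

**Definition 2.2.** *A **weighted relational clone** is a set of weighted relations that contains the weighted equality relation and the empty relation, and is closed under:*

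- *forming $\alpha\varrho+\beta$, for $\alpha,\beta\in\mathbb Q$ with $\alpha\ge0$;*
- *addition, that is, forming $\varrho(x_1,\dots,x_r)=\varrho_1(y_1,\dots,y_s)+\varrho_2(z_1,\dots,z_t)$, where each $y_i$ and $z_j$ is one of the variables $x_1,\dots,x_r$;*
- *minimisation over some of the arguments.*

*The smallest weighted relational clone containing a set $\Gamma$ is denoted $\mathrm{wRelClone}(\Gamma)$.*

**Remark 2.3.** As pointed out in [4], the empty relation is implicit in [3]. It is needed because every weighting improves it, whereas the other rules cannot produce it from $\Gamma=\emptyset$. We use it only to obtain weighted relations with no feasible tuple. If it is omitted, our proof still establishes Theorem 3.6 for all other weighted relations.

## 3 Weighted Clones

A $k$-ary *operation* is a function $f:D^k\to D$. For a list $X=(\mathbf x_1,\dots,\mathbf x_k)$ of tuples of equal length, $f[X]$ is the tuple obtained by applying $f$ co-ordinatewise.

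We identify a $k$-ary operation with its table of values, which is a tuple indexed by $D^k$. If $G=(g_1,\dots,g_m)$ is a list of $k$-ary operations and $f$ is $m$-ary, then $f[G]$ is therefore the usual *superposition* of operations. Write $G[X]=(g_1[X],\dots,g_m[X])$, and let $E=(e_1,\dots,e_k)$ be the list of $k$-ary projections. For operations of the appropriate arities we have

$$e_i[X]=\mathbf x_i,\qquad f[E]=f,\qquad (f[G])[X]=f[G[X]].\tag{1}$$

**Definition 3.1.** *A **clone** is a set $C$ of operations that contains the projections and is closed under superposition. Its $k$-ary part is denoted $C^{(k)}$.*

*A $k$-ary operation $f$ is a **polymorphism** of $\varrho$ if $f[X]\in\mathrm{Feas}(\varrho)$ for all $X\in\mathrm{Feas}(\varrho)^k$. The common polymorphisms of the members of $\Gamma$ form a clone, by (1), which is denoted $\mathrm{Pol}(\Gamma)$.*

For a finite set $S$ and $p,v\in\mathbb Q^S$, put $p\cdot v=\sum_{s\in S}p(s)v(s)$. The unit vector at $s$ is denoted $\delta_s$.

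**Definition 3.2.** *An $m$-ary **weighting** of a clone $C$ is a function $\omega:C^{(m)}\to\mathbb Q$ whose values sum to zero and are negative only at projections. Its **superposition** with a list $G$ of $m$ operations from $C^{(k)}$ is*

$$\omega[G]=\sum_{f\in C^{(m)}}\omega(f)\,\delta_{f[G]}.$$

*The superposition is **proper** if $\omega[G]$ is a weighting.*

A superposition with a list of projections is always proper, since it preserves the total weight and sends projections to projections. Directly from the definition, every $\varphi:C^{(k)}\to\mathbb Q$ satisfies

$$\omega[G]\cdot\varphi=\sum_{f\in C^{(m)}}\omega(f)\,\varphi(f[G]).\tag{2}$$

**Definition 3.3.** *A **weighted clone** with **support** $C$ is a non-empty set of weightings of $C$ that is closed under non-negative scaling, addition of weightings of equal arity, and proper superposition with operations from $C$.*

*Given a set $W$ of weightings, possibly of different clones, let $C$ be the clone generated by their domains, and extend each of them by zeros to a weighting of $C$. The smallest weighted clone with support $C$ containing these extensions is denoted $\mathrm{wClone}(W)$.*

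Every weighted clone contains the zero weighting of each arity: scale any member by $0$ and superpose with projections.

For a weighted relation $\varrho$ and a list $X\in\mathrm{Feas}(\varrho)^k$, we define a function on $k$-ary operations by

$$\varrho_X(f)=\varrho(f[X]).$$

We use the same symbol for its restriction to the $k$-ary part of a clone.

**Definition 3.4.** *A $k$-ary weighting $\omega$ of $C$ **improves** $\varrho$, or is a **weighted polymorphism** of $\varrho$, if for every $X\in\mathrm{Feas}(\varrho)^k$ the function $\varrho_X$ is finite on $C^{(k)}$ and $\omega\cdot\varrho_X\le0$.*

*The set of weightings of $\mathrm{Pol}(\Gamma)$ that improve all members of $\Gamma$ is denoted $\mathrm{wPol}(\Gamma)$. The set of weighted relations improved by all members of $W$ is denoted $\mathrm{Imp}(W)$.*

**Example 3.5.** Let $D=\{0,1\}$. The binary weighting $\omega_{sub}=\delta_{\min}+\delta_{\max}-\delta_{e_1}-\delta_{e_2}$ of the clone generated by $\min$ and $\max$ improves exactly the submodular weighted relations.

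We can now state the two results, which are Theorems 5.15 and 5.16 of [3].

**Theorem 3.6.** *If $\Gamma$ is a finite set of weighted relations on $D$, then $\mathrm{Imp}(\mathrm{wPol}(\Gamma))=\mathrm{wRelClone}(\Gamma)$.*

**Theorem 3.7.** *If $W$ is a finite set of weightings on $D$, then $\mathrm{wPol}(\mathrm{Imp}(W))=\mathrm{wClone}(W)$.*

## 4 Proofs of Theorems 3.6 and 3.7

Both proofs rest on the next lemma. We write $\mathrm{cone}(P)$ for the set of non-negative rational combinations of members of $P$, including $0$.

**Lemma 4.1.** *Let $P,A\subseteq\mathbb Q^S$ be finite, and let $v\in\mathbb Q^S$. Suppose that $p\cdot v\le0$ for every $p\in\mathrm{cone}(P)$ that satisfies $p\cdot a\le0$ for all $a\in A$. Then there is $u\in\mathrm{cone}(A)$ such that $p\cdot v\le p\cdot u$ for all $p\in P$.*

*Proof.* We use induction on $|A|$. If $A$ is empty, take $u=0$. Otherwise fix $a\in A$. After scaling the members of $P$ by positive rationals, $P$ splits into sets $P_+,P_0,P_-$ on which $p\cdot a$ equals $1,0,-1$ respectively. Put

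$$P'=P_0\cup P_-\cup\{p+q\mid p\in P_+,\ q\in P_-\}.$$

Every $p\in\mathrm{cone}(P')$ lies in $\mathrm{cone}(P)$ and satisfies $p\cdot a\le0$. So induction, applied to $P'$ and $A\setminus\{a\}$, gives $u'\in\mathrm{cone}(A\setminus\{a\})$ such that $w=v-u'$ satisfies $p\cdot w\le0$ for all $p\in P'$.

Let $\lambda$ be the largest of $0$ and the numbers $p\cdot w$ with $p\in P_+$. Then $p\cdot w\le\lambda\,(p\cdot a)$ for all $p\in P_+\cup P_0$. The same holds for $q\in P_-$, because $q\cdot w+\lambda$ equals either $q\cdot w$ or $(p+q)\cdot w$ for some $p\in P_+$, and so is at most $0$. Take $u=u'+\lambda a$. □

For Theorem 3.6, the members of $P$ will be weightings and those of $A$ will be cost functions. For Theorem 3.7 it will be the other way round. Each proof is preceded by the routine closure property that gives the easy inclusion.

**Proposition 4.2.** *For every set $W$ of weightings, $\mathrm{Imp}(W)$ is a weighted relational clone.*

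*Proof.* Fix $\omega\in W$. For the weighted equality relation every $\varrho_X$ is zero, and for the empty relation there is no $X$ to consider. Scaling, adding a constant and addition act in the same way on the functions $\varrho_X$. They preserve improvement because $\omega\cdot\varrho_X$ is linear in $\varrho_X$ and vanishes on constants.

Let $\varrho$ be obtained by minimisation from some $\varrho'$ improved by $\omega$. Given a list $X$ of feasible tuples of $\varrho$, extend each tuple so as to attain the minimum, and call the new list $X'$. Then $\varrho_X\le\varrho'_{X'}$, with equality at the projections. Since $\omega$ is non-negative elsewhere, $\omega\cdot\varrho_X\le\omega\cdot\varrho'_{X'}\le0$, and all the values involved are finite. □

*Proof of Theorem 3.6.* The set $\mathrm{Imp}(\mathrm{wPol}(\Gamma))$ contains $\Gamma$, so it contains $\mathrm{wRelClone}(\Gamma)$ by Proposition 4.2.

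Conversely, let $\varrho\in\mathrm{Imp}(\mathrm{wPol}(\Gamma))$. If $\varrho$ has no feasible tuple, it is obtained from the empty relation by addition. Otherwise let $X=(\mathbf x_1,\dots,\mathbf x_k)$ list all its feasible tuples, and put $F=\mathrm{Pol}(\Gamma)^{(k)}$. The zero weighting on $F$ belongs to $\mathrm{wPol}(\Gamma)$, so $\varrho_X$ is finite on $F$. Apply Lemma 4.1 in $\mathbb Q^F$ with

$$P=\{\delta_f-\delta_{e_i}\mid f\in F,\ 1\le i\le k\},\qquad A=\{\gamma_Y\mid\gamma\in\Gamma,\ Y\in\mathrm{Feas}(\gamma)^k\},\qquad v=\varrho_X.$$

Its hypothesis holds: every $p\in\mathrm{cone}(P)$ is a weighting, and if $p\cdot a\le0$ for all $a\in A$, then $p$ belongs to $\mathrm{wPol}(\Gamma)$ and so improves $\varrho$. We obtain rationals $\lambda_{\gamma,Y}\ge0$ such that the function

$$\psi(f)=\sum_{\gamma\in\Gamma}\ \sum_{Y\in\mathrm{Feas}(\gamma)^k}\lambda_{\gamma,Y}\,\gamma(f[Y])$$

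satisfies

$$\varrho(f[X])-\varrho(\mathbf x_i)\ \le\ \psi(f)-\psi(e_i)\qquad(f\in F,\ 1\le i\le k).\tag{3}$$

We keep the terms with coefficient zero, so that $\psi(f)=\infty$ for every $k$-ary operation $f\notin F$. Hence (3) holds for *all* $k$-ary operations.

Taking $f=e_j$ in (3), and then exchanging $i$ and $j$, shows that $c=\psi(e_i)-\varrho(\mathbf x_i)$ does not depend on $i$. Thus $\varrho(f[X])\le\psi(f)-c$ for all $f$, with equality at the projections. Every feasible tuple of $\varrho$ is some $e_i[X]$, so for every tuple $\mathbf x$,

$$\varrho(\mathbf x)=\min\{\psi(f)-c\mid f:D^k\to D,\ f[X]=\mathbf x\}.\tag{4}$$

Now regard the $|D|^k$ values of $f$ as variables. Each entry of $f[X]$ or $f[Y]$ is one of these variables. So $\psi$ is a sum of scaled members of $\Gamma$, and the condition $f[X]=\mathbf x$ is imposed by adding one weighted equality relation for each entry of $\mathbf x$. Therefore (4) shows that $\varrho\in\mathrm{wRelClone}(\Gamma)$. □

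**Example 4.3.** The induction builds weighted polymorphisms by cancellation. Let $D=\{0,1\}$, let $\Gamma$ consist of the unary function $\gamma(x)=x$, and let $k=2$. For the constraint $a(f)=f(0,1)$ we have $\delta_{\max}-\delta_{e_1}\in P_+$ and $\delta_{\min}-\delta_{e_2}\in P_-$. Their sum, which enters $P'$, is $\omega_{sub}$ extended by zeros.

**Proposition 4.4.** *For every set $\Gamma$ of weighted relations, $\mathrm{wPol}(\Gamma)$ is a weighted clone with support $\mathrm{Pol}(\Gamma)$.*

*Proof.* It contains the zero weightings and is closed under non-negative scaling and addition. Let $\omega[G]$ be a proper superposition of $\omega\in\mathrm{wPol}(\Gamma)$ with polymorphisms of $\Gamma$. If $Y$ is a list of feasible tuples of $\gamma\in\Gamma$, then so is $G[Y]$. By (1) and (2), $\omega[G]\cdot\gamma_Y=\omega\cdot\gamma_{G[Y]}\le0$. □

*Proof of Theorem 3.7.* Let $C$ be the support of $\mathrm{wClone}(W)$, and put $\Gamma=\mathrm{Imp}(W)$. By Definition 3.4, the generators of $C$ are polymorphisms of $\Gamma$, so $C\subseteq\mathrm{Pol}(\Gamma)$. Extending the members of $W$ by zeros therefore leaves $\mathrm{Imp}(W)$ unchanged, and we may assume that they are weightings of $C$.

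For any arity $k$, let $A_k$ be the finite set of all superpositions $\omega[G]$, proper or not, of a weighting $\omega\in W$ with operations from $C^{(k)}$. Since operations are tuples, a function $\varphi:C^{(k)}\to\mathbb Q$ is a weighted relation of arity $|D|^k$ with $\mathrm{Feas}(\varphi)=C^{(k)}$. Its lists of feasible tuples are precisely these lists $G$. Each $\varphi_G$ is finite on $C$, because $C$ is a clone, and (2) says that $\omega\cdot\varphi_G=\omega[G]\cdot\varphi$. Hence

$$\varphi\in\Gamma\quad\Longleftrightarrow\quad\varphi\cdot a\le0\ \text{ for all }a\in A_k.\tag{5}$$

In particular, the zero function on $C^{(k)}$ belongs to $\Gamma$, so every $k$-ary $f\in\mathrm{Pol}(\Gamma)$ satisfies $f=f[E]\in C^{(k)}$. Thus $\mathrm{Pol}(\Gamma)=C$, and Proposition 4.4 gives $\mathrm{wClone}(W)\subseteq\mathrm{wPol}(\Gamma)$.

Conversely, let $\omega_0\in\mathrm{wPol}(\Gamma)$ have arity $k$. Apply Lemma 4.1 with

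$$P=\{\pm\delta_f\mid f\in C^{(k)}\},\qquad A=A_k,\qquad v=\omega_0.$$

Its hypothesis holds: if $\varphi\cdot a\le0$ for all $a\in A_k$, then $\varphi\in\Gamma$ by (5), and so $\varphi\cdot\omega_0=\omega_0\cdot\varphi_E\le0$. For this $P$ the conclusion says that $v=u$, that is,

$$\omega_0=\sum_j\lambda_j\,\omega_j[G_j]\qquad\text{with }\lambda_j\ge0\text{ and }\omega_j\in W.$$

Let $H$ list all the members of $C^{(k)}$. Then $G_j=\Pi_j[H]$ for some list $\Pi_j$ of projections of arity $|C^{(k)}|$. Superpositions with projections are proper, so $\mu=\sum_j\lambda_j\,\omega_j[\Pi_j]$ belongs to $\mathrm{wClone}(W)$. By linearity and (1), $\mu[H]=\omega_0$. This superposition is proper because $\omega_0$ is a weighting. Hence $\omega_0\in\mathrm{wClone}(W)$. □

**Remark 4.5.** The proofs are effective. The successive sets $P',P'',\dots$ in Lemma 4.1 do not depend on $v$, and the hypothesis is used only for the members of the last one. We can therefore compute, for each $k$, a finite set of weighted polymorphisms that suffices to test all weighted relations with $k$ feasible tuples. Dually, a computable finite set of weighted relations suffices to test all $k$-ary weightings. This recovers the decidability of membership in $\mathrm{wRelClone}(\Gamma)$ and $\mathrm{wClone}(W)$, noted in [3].

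**Remark 4.6.** Theorem 3.6 for unary functions already implies Farkas' Lemma. Let $a_1,\dots,a_m,v\in\mathbb Q^n$ be such that $y\cdot v\le0$ whenever $y\cdot a_j\le0$ for all $j$. View these vectors as unary weighted relations on $D=\{0,\dots,n\}$ with value $0$ at $0$, and let $\Gamma=\{a_1,\dots,a_m\}$.

Given a $k$-ary $\omega\in\mathrm{wPol}(\Gamma)$ and $X\in D^k$, put $y(d)=\sum_{f[X]=d}\omega(f)$ for $1\le d\le n$. Then $y\cdot a_j=\omega\cdot(a_j)_X\le0$ for all $j$, so $\omega\cdot v_X=y\cdot v\le0$. Theorem 3.6 gives $v\in\mathrm{wRelClone}(\Gamma)$.

Every member of this set with a feasible tuple is a sum of a constant, weighted equality relations, and non-negative multiples of the $a_j$. Indeed, the closure operations preserve this form, since a minimised variable either is equated to another variable or contributes a constant. So $v=\sum_j\lambda_ja_j+c$ with all $\lambda_j\ge0$, and evaluation at $0$ gives $c=0$.

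## 5 Conclusions

We have derived both halves of the Galois connection from one elimination step and the identities (1). Starting the elimination from the differences $\delta_f-\delta_{e_i}$ produces a gadget for a weighted relation. Starting it from the vectors $\pm\delta_f$ produces a derivation of a weighting.

The argument uses only the fact that $\mathbb Q$ is an ordered field, so both theorems hold over any ordered field. The finiteness of $\Gamma$ and $W$ cannot be dropped over $\mathbb Q$, as the counterexamples in [4] show.
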